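\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\crn}{cr}

\title{\Large Forests and Outerplanar Graphs\\in Quasiplanar Simultaneous Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A \textsc{QuaSEFE} of several graphs on a common vertex set is a
  drawing of their union in which none of the graphs contains three
  pairwise crossing edges. Angelini et al.\ (GD 2019) proved that two
  planar graphs and a tree always admit such a drawing. They asked
  whether the same holds for four paths and for three outerplanar
  graphs.

  We answer both questions affirmatively, in a stronger form. First,
  any two planar graphs together with any two forests admit a
  \textsc{QuaSEFE}. Second, so does every triple consisting of a planar
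  graph, an outerplanar graph and a graph of treewidth at most~2. We
  also obtain a \textsc{QuaSEFE} for three planar graphs whenever the
  edges shared by all three form a graph of maximum degree at most~3.
  Finally, we give a negative answer to their question whether two
  planar graphs can always be drawn simultaneously such that both are
  $k$-planar for a constant~$k$. Already for two outerplanar graphs on
  $n$ vertices, the worst-case value of $k$ is $\Theta(n)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Several graphs on the same vertices, such as successive states of a
network, are easiest to compare if each vertex and each shared edge
looks the same in all of their drawings. Formally, a \emph{simultaneous
drawing} of graphs $G_1=(V,E_1),\dots,G_t=(V,E_t)$ is a drawing of their
union. Its quality is judged by the drawings it induces on the
individual graphs, so a crossing matters only if the two edges belong to
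a common graph. If all induced drawings are free of crossings, one speaks
of a \emph{simultaneous embedding with fixed edges} (\textsc{SEFE}); see
the survey~\cite{bkr} for an overview.

Few combinations of graph classes guarantee a \textsc{SEFE}.
Frati~\cite{frati} proves that a planar graph and a tree always have one,
whereas two outerplanar graphs may not. Brass et al.~\cite{brass} give
three paths without a \textsc{SEFE}. Testing for a \textsc{SEFE} is
NP-complete for three graphs~\cite{gassner}, and a polynomial-time test
for two graphs has been announced only recently~\cite{twosefe}.

To cover more instances, Angelini, F\"orster, Hoffmann, Kaufmann,
Kobourov, Liotta and Patrignani~\cite{quasefe} only require each induced
drawing to be \emph{quasiplanar}, that is, to contain no three pairwise
crossing edges. They call such a simultaneous drawing a
\textsc{QuaSEFE}. They show that one exists for two planar graphs and a
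tree, for a 1-planar and a planar graph, and for any number of planar
graphs if every edge belongs to only one of them or to all of them. For
three planar graphs they give several further sufficient conditions, one
being that the edges common to all three graphs form disjoint paths.
Their open problems include the following three questions, on which we
know of no later progress.
\begin{enumerate}
\item Do any four paths admit a \textsc{QuaSEFE}?
\item Do any three outerplanar graphs admit a \textsc{QuaSEFE}?
\item Is there a constant $k$ such that any two planar graphs admit a
  \emph{$k$-planar} \textsc{SEFE}, that is, a simultaneous drawing in
  which each induced drawing has at most $k$ crossings per edge?
\end{enumerate}

In this work we settle these questions. The answer to the first is yes,
even for two arbitrary planar graphs and two forests
(Theorem~\ref{thm:four}). The answer to the second is also yes. Here one
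of the three graphs may be an arbitrary planar graph, and another may be
any graph of treewidth at most~2 (Theorem~\ref{thm:outerplanar}). The
main ingredient is a statement about ordinary simultaneous embeddings:
an outerplanar graph and a graph of treewidth at most~2 admit a
\textsc{SEFE} once a suitable forest of non-shared edges is removed from
the latter. Moreover, we extend the condition for three planar graphs
mentioned above from disjoint paths to all graphs of maximum degree at
most~3 (Theorem~\ref{thm:subcubic}). The answer to the third question is
no. Two outerplanar graphs can force a linear number of crossings on an
edge, which is asymptotically the largest possible
(Theorem~\ref{thm:kplanar}).

Our positive results use the approach of Angelini et al.~\cite{quasefe}
of superimposing crossing-free drawings such that each input graph is
covered by two of them. The new part is the choice of these drawings and
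of the edges they contain.

We now fix some terminology. All graphs are finite and simple, and we
identify a set of edges with the graph it forms on~$V$. A \emph{linear
forest} is a forest of maximum degree at most~2. We draw on the sphere,
and all curves and homeomorphisms are piecewise linear. Edges are simple
arcs that contain no vertex in their interior. Any two edges share
finitely many interior points, each of which is a proper crossing. When
we superimpose drawings, this last property is obtained by a small
perturbation, which creates no crossing between edges whose interiors
were disjoint. As in~\cite{quasefe}, two edges may cross more than once,
and adjacent edges may cross.

A drawing is \emph{plane} if it has no crossings. It is
\emph{outerplane} if, in addition, some face is incident to all vertices,
including the isolated ones. It is \emph{biplane} if its edges can be
partitioned into two sets such that no two edges of the same set cross.
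Among any three edges two belong to the same set, so biplane drawings are
quasiplanar. A \emph{biplane} \textsc{QuaSEFE} is a simultaneous drawing
that induces a biplane drawing on every input graph.

\paragraph{Outline.}
Section~\ref{sec:extending} recalls two ways of extending a plane
drawing. In Section~\ref{sec:four} we merge two simultaneous embeddings
into one \textsc{QuaSEFE}, which answers the first question.
Section~\ref{sec:outerplanar} answers the second question, and
Section~\ref{sec:subcubic} treats three planar graphs. The lower bound
for $k$-planar drawings is proved in Section~\ref{sec:kplanar}. Open
problems are listed in Section~\ref{sec:conclusion}.

\section{Extending Plane Drawings}
\label{sec:extending}

A plane drawing of a subgraph may fail to extend to the whole graph
because of the order of the edges around a vertex, or because a cycle
separates two vertices that still have to be joined. The two lemmas of
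this section describe situations in which this cannot happen. Both are
known; see~\cite{quasefe} for the first and~\cite{frati} for the idea of
the second. We include the short proofs.

\begin{lemma}
  \label{lem:linear-forest}
  Let $G=(V,E)$ be planar and let $X\subseteq E$ be a linear forest.
  Every plane drawing of $(V,X)$ extends to a plane drawing of~$G$.
\end{lemma}
\begin{proof}
  Take any plane drawing of $G$. Its restriction to $X$ and the given
  drawing both consist of pairwise disjoint simple arcs and points, one
  for each component of $(V,X)$. In both drawings, thicken these to
  pairwise disjoint disks. Corresponding disks are related by an
  orientation-preserving homeomorphism that maps each vertex and each
  edge to its counterpart. The complements of the disks are spheres with
  the same number of holes, so these maps extend to a homeomorphism of
  the sphere. It maps the drawing of $G$ to the required extension.
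\end{proof}

For $X=\emptyset$ the same argument shows that the vertices of any
drawing can be moved to prescribed positions without changing which edges
cross.

\begin{lemma}
  \label{lem:connect}
  Let $\Gamma$ be an outerplane drawing of $(V,A)$, and let $u$ and $v$
  lie in different components of $(V,A)$. Then $\Gamma$ extends to an
  outerplane drawing of $(V,A\cup\{uv\})$.
\end{lemma}
\begin{proof}
  Draw $uv$ inside a face that is incident to all vertices. The new arc
  joins two different components of the boundary of this face and hence
  does not split it. The face remains incident to all vertices.
\end{proof}

A plane drawing of a forest has a single face and is thus outerplane.
Given a planar graph and a forest, we can therefore draw the planar
graph, restrict the drawing to the common edges, and add the other edges
of the forest one at a time using Lemma~\ref{lem:connect}. This yields
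Frati's result.

\begin{corollary}[\cite{frati}]
  \label{cor:frati}
  A planar graph and a forest on the same vertex set admit a
  \textsc{SEFE}.
\end{corollary}

\section{Two Planar Graphs and Two Forests}
\label{sec:four}

Suppose that four graphs are divided into two pairs, each admitting a
\textsc{SEFE}. An edge that occurs in both pairs has one curve in each of
the two drawings, and we have to select one of them. If we always
selected the curve from the first pair, then a graph of the second pair
would inherit edges from both graphs of the first pair. These may cross
each other. The following lemma makes the selection such that every graph
inherits edges from only one graph of the other pair. Its second
statement is needed in Section~\ref{sec:outerplanar}.

\begin{lemma}
  \label{lem:two-pairs}
  Let $G_i=(V,E_i)$ for $i=1,\dots,4$ be graphs such that $(G_1,G_3)$
  admits a \textsc{SEFE} and $(G_2,G_4)$ admits a \textsc{SEFE}. Then
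  $(G_1,G_2,G_3,G_4)$ admits a biplane \textsc{QuaSEFE}. If $E_3$ is
  disjoint from $E_2\cup E_4$, this drawing can be chosen such that it
  also induces a biplane drawing on $G_3\cup G_4$.
\end{lemma}
\begin{proof}
  Let $\Gamma_{\mathrm{red}}$ be a \textsc{SEFE} of $(G_1,G_3)$ and let
  $\Gamma_{\mathrm{blue}}$ be a \textsc{SEFE} of $(G_2,G_4)$. After
  applying a homeomorphism, each vertex has the same position in both.
  Color an edge blue if it belongs to
  \[
    (E_2\setminus E_1)\cup(E_4\setminus E_3),
  \]
  and color all other edges of the four graphs red.

  A red edge of $G_2$ belongs to $E_1$, and a red edge of $G_4$ belongs
  to $E_3$. A blue edge of $G_1$ is not in $E_2\setminus E_1$ and thus
  belongs to $E_4$. Likewise, a blue edge of $G_3$ belongs to $E_2$. We
  obtain the following inclusions.
  \begin{center}
    \begin{tabular}{lcccc}
      \toprule
      & $G_1$ & $G_2$ & $G_3$ & $G_4$\\
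      \midrule
      red edges are contained in  & $E_1$ & $E_1$ & $E_3$ & $E_3$\\
      blue edges are contained in & $E_4$ & $E_2$ & $E_2$ & $E_4$\\
      \bottomrule
    \end{tabular}
  \end{center}
  In particular, every red edge occurs in $\Gamma_{\mathrm{red}}$ and
  every blue edge occurs in $\Gamma_{\mathrm{blue}}$. We draw each edge
  as in the drawing of its color. The sets $E_1$ and $E_3$ are each
  crossing-free in $\Gamma_{\mathrm{red}}$, and $E_2$ and $E_4$ are each
  crossing-free in $\Gamma_{\mathrm{blue}}$. By the table, no two edges
  of the same graph and the same color cross. Hence each $G_i$ is drawn
  biplane.

  If $E_3$ is disjoint from $E_2\cup E_4$, then all edges of $G_3$ are
  red and all edges of $G_4$ are blue. Thus both graphs are drawn plane,
  and their union is drawn biplane.
\end{proof}

We pair each of two planar graphs with a forest and apply
Corollary~\ref{cor:frati} to both pairs. Lemma~\ref{lem:two-pairs} then
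gives our first theorem.

\begin{theorem}
  \label{thm:four}
  Any two planar graphs and any two forests on a common vertex set admit
  a biplane \textsc{QuaSEFE}. In particular, any four paths admit a
  \textsc{QuaSEFE}.
\end{theorem}

\section{Three Outerplanar Graphs}
\label{sec:outerplanar}

Two outerplanar graphs need not admit a \textsc{SEFE}, so
Lemma~\ref{lem:two-pairs} does not apply directly to three of them. We
instead split the third graph into a forest and a part that can be
embedded simultaneously with the second graph. The forest must avoid all
edges of the second graph. In Section~\ref{sec:adding} we show how to
add all but a forest of the missing edges to an outerplane drawing of a
subgraph. In Section~\ref{sec:combining} we derive the theorem.

\paragraph{2-Trees.}
A \emph{2-tree} is built from a single edge, the \emph{root edge}, by
repeatedly adding a new vertex $z$ and joining it to both endpoints of an
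existing edge $xy$. We call $xy$ the \emph{base} of $z$, and we call $zx$
and $zy$ the \emph{legs} of $z$. A graph with at least two vertices has
treewidth at most~2 if and only if it is a spanning subgraph of a 2-tree.
This class contains all outerplanar graphs.

We fix a construction sequence and regard the legs of each vertex as
children of its base. This arranges the edges in a rooted tree. An edge
$f$ is \emph{below} an edge $e$ if it is a proper descendant of $e$ in
this tree. We denote by $U(e)$ the set of vertices whose base is $e$ or
is below~$e$. All vertices of $U(e)$ are added later than the endpoints
of~$e$.

\begin{lemma}
  \label{lem:two-tree}
  In a 2-tree the following statements hold.
  \begin{enumerate}
  \item[(i)] If a vertex $z$ has base $xy$, then every neighbor of $z$
    lies in $\{x,y\}\cup U(zx)\cup U(zy)$.
  \item[(ii)] Every edge incident to a vertex of $U(e)$ is below $e$.
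  \item[(iii)] For $e=xy$, every neighbor of a vertex of $U(e)$ lies in
    $U(e)\cup\{x,y\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $z$ have base $xy$. An edge at $z$ is either a leg of $z$ or a leg
  of a later vertex whose base is incident to $z$. By induction along the
  construction, every edge at $z$ is a leg of $z$ or is below a leg
  of~$z$. This implies~(ii). It also implies~(i), since the base of a
  later neighbor of $z$ is an edge at~$z$.

  A child of an edge $f$ joins an endpoint of $f$ to a vertex with
  base~$f$. By induction, both endpoints of every edge below $e=xy$ lie
  in $U(e)\cup\{x,y\}$. Together with~(ii), this gives~(iii).
\end{proof}

\subsection{Adding Edges to an Outerplane Drawing}
\label{sec:adding}

Let $G$ be a 2-tree and let $H$ be a connected spanning subgraph of $G$.
We say that an edge $e=xy$ of $G$ that is not in $H$ is \emph{covered} if
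$H$ contains a path from $x$ to $y$ whose inner vertices all lie in
$U(e)$. This notion does not refer to any drawing. We first show that
the edges outside $H$ that are not covered form a forest. Afterwards, we
show that the covered edges fit into every outerplane drawing of~$H$.

\begin{lemma}
  \label{lem:forest}
  The edges of $G$ that neither belong to $H$ nor are covered form a
  forest.
\end{lemma}
\begin{proof}
  Let $F$ be the set of these edges. We claim that every vertex $z$ with
  a base $xy$ has at most one leg in $F$. Since $H$ is connected and
  spanning, it contains a path from $z$ to $\{x,y\}$. Let $\pi$ be a
  shortest one. If $\pi$ is a single edge, then a leg of $z$ belongs
  to~$H$.

  Otherwise, by Lemma~\ref{lem:two-tree}(i) and symmetry, we may assume
  that the second vertex of $\pi$ lies in $U(zx)$. This set contains
  neither $x$ nor $y$, so $\pi$ has to leave it. By
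  Lemma~\ref{lem:two-tree}(iii) it can do so only by moving to $z$ or
  to~$x$, and it does not return to $z$. Hence $\pi$ ends in $x$ and all
  its inner vertices lie in $U(zx)$. Thus $zx$ is covered or belongs to
  $H$, which proves the claim.

  On any cycle of $G$, the vertex that was added last has a base, and the
  cycle uses both of its legs. Therefore $F$ contains no cycle.
\end{proof}

\begin{lemma}
  \label{lem:covered}
  Every outerplane drawing of $H$ extends to a plane drawing of $H$
  together with all covered edges.
\end{lemma}
\begin{proof}
  Let $\varphi$ be a face incident to all vertices. As $H$ is connected,
  $\varphi$ is an open disk bounded by a closed walk $W$ that visits
  every vertex. We call the individual visits \emph{corners}; they are
  cyclically ordered along $W$. Two pairs of corners \emph{interleave} if
  the four corners are distinct and alternate in this order. A family of
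  pairs can be joined by non-crossing arcs in $\varphi$ if no two of the
  pairs interleave.

  Let $e=xy$ be a covered edge. We first show that $W$ contains an
  interval that has a corner of $x$ at one end, a corner of $y$ at the
  other end, and only corners of vertices of $U(e)$ in between.

  Consider a path witnessing that $e$ is covered. It has an inner vertex,
  since $e$ is not in $H$. Let $K$ be the component of $H-\{x,y\}$
  containing its inner vertices. Then $K$ is adjacent in $H$ to both $x$
  and $y$, and all vertices of $K$ lie in $U(e)$ by
  Lemma~\ref{lem:two-tree}(iii). Choose a maximal nonempty sequence $S$
  of consecutive corners that belong to vertices of $K$. Let $\alpha$ be
  the corner preceding $S$ and let $\beta$ be the corner following~$S$.
  Each of them is a corner of $x$ or of $y$.

  Assume for a contradiction that both belong to the same vertex, say
  to~$x$. Then $\alpha\ne\beta$, as otherwise $W$ would not visit $y$.
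  Join $\alpha$ and $\beta$ by an arc in $\varphi$. Together with $x$,
  this arc forms a simple closed curve $\gamma$ that meets the drawing of
  $H$ only in~$x$. It splits $\varphi$ into two parts, which lie on
  different sides of~$\gamma$. One part is incident to the corners
  of~$S$. The other is incident to all corners outside
  $S\cup\{\alpha,\beta\}$, and these include a corner of $y$. Thus
  $\gamma$ separates a vertex of $K$ from~$y$. This is impossible, since
  $H$ contains a path between these two vertices that avoids $x$. Hence
  $\alpha,S,\beta$ is an interval as required. We denote it by $W(e)$.

  It remains to show that, for distinct covered edges $e$ and $f$, the
  ends of $W(e)$ do not interleave with the ends of $W(f)$. The two edges
  cannot both be below each other, so assume that $e$ is not below $f$.
  By Lemma~\ref{lem:two-tree}(ii), no endpoint of $e$ lies in $U(f)$.
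  Consequently, neither end of $W(e)$ is an inner corner of $W(f)$, and
  the two pairs do not interleave. We can therefore draw every covered
  edge $e$ as an arc in $\varphi$ between the ends of $W(e)$ without
  creating a crossing.
\end{proof}

\subsection{Combining the Three Graphs}
\label{sec:combining}

The common edges of two graphs usually do not form a connected spanning
subgraph. In an outerplane drawing, however, we can connect their
components without losing the face that is incident to all vertices. This
makes the previous two lemmas applicable.

\begin{lemma}
  \label{lem:remove-forest}
  Let $O$ be an outerplanar graph and let $G$ be a graph of treewidth at
  most~2 on the same vertex set. There is a forest
  $F\subseteq E(G)\setminus E(O)$ such that $O$ and $G-F$ admit a
  \textsc{SEFE}.
\end{lemma}
\begin{proof}
  We may assume that there are at least two vertices. Let $G'$ be a
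  2-tree containing $G$ as a spanning subgraph, and let
  $B=E(O)\cap E(G)$. Fix an outerplane drawing $\Gamma$ of $O$. Its
  restriction to $B$ is outerplane as well. Starting with this
  restriction, we repeatedly use Lemma~\ref{lem:connect} to add an edge
  of $G'$ that joins two different components. Since $G'$ is connected,
  we end with an outerplane drawing of a connected spanning subgraph $H$
  of $G'$ that contains $B$.

  By Lemma~\ref{lem:covered} we can add all covered edges of $G'$ to this
  drawing. By Lemma~\ref{lem:forest}, the edges of $G'$ that are still
  missing form a forest $F'$, which is disjoint from $B$. Let
  $F=F'\cap E(G)$; then $F$ contains no edge of $O$. Deleting the edges
  that do not belong to $G$ leaves a plane drawing of $G-F$. It coincides
  with $\Gamma$ on all vertices and on $B$, so the two drawings form a
  \textsc{SEFE}.
\end{proof}

We now pair the removed forest with the remaining input graph.

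\begin{theorem}
  \label{thm:outerplanar}
  A planar graph, an outerplanar graph and a graph of treewidth at most~2
  on a common vertex set admit a biplane \textsc{QuaSEFE}. In particular,
  any three outerplanar graphs admit a \textsc{QuaSEFE}.
\end{theorem}
\begin{proof}
  Let $P$ be planar, let $O$ be outerplanar and let $G$ have treewidth at
  most~2. Let $F$ be the forest given by Lemma~\ref{lem:remove-forest}
  for $O$ and $G$, and set
  \[
    G_1=P,\qquad G_2=O,\qquad G_3=F,\qquad G_4=G-F.
  \]
  The pair $(G_1,G_3)$ admits a \textsc{SEFE} by
  Corollary~\ref{cor:frati}, and $(G_2,G_4)$ admits one by the choice
  of~$F$. Moreover, $F$ shares no edge with $O$ or with $G-F$. Hence
  Lemma~\ref{lem:two-pairs} yields a simultaneous drawing in which $P$,
  $O$ and $G_3\cup G_4=G$ are all drawn biplane.
\end{proof}

\section{Three Planar Graphs with a Subcubic Intersection}
\label{sec:subcubic}

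Let $G_1$, $G_2$ and $G_3$ be arbitrary planar graphs. We write $H_i$ for
the set of edges belonging only to $G_i$, $H_{ij}$ for the set of edges
belonging to exactly $G_i$ and $G_j$, and $T$ for the set of edges
belonging to all three graphs. Angelini et
al.~\cite[Theorem~4]{quasefe} distribute the sets $H_{12}$, $H_{23}$ and
$H_{13}$ cyclically over three plane drawings, all of which contain~$T$.
This requires an embedding of $T$ that suits all three graphs. We keep
their distribution, but observe that it suffices to place each edge of
$T$ in two of the three drawings.

For this we use a theorem of Akiyama, Exoo and Harary~\cite{aeh}: the
edges of every cubic graph can be partitioned into two linear forests.
The same then holds for every graph of maximum degree at most~3, since
such a graph is a subgraph of a cubic graph.

\begin{theorem}
  \label{thm:subcubic}
  Three planar graphs on a common vertex set admit a biplane
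  \textsc{QuaSEFE} if the edges shared by all three can be partitioned
  into two linear forests. In particular, this is the case if one of the
  three graphs has maximum degree at most~3.
\end{theorem}
\begin{proof}
  Let $X$ and $Y$ be linear forests partitioning $T$, and define
  \[
    L_1=H_1\cup H_{12}\cup X,\qquad
    L_2=H_2\cup H_{23}\cup T,\qquad
    L_3=H_3\cup H_{13}\cup Y.
  \]
  Each $L_i$ is a subgraph of $G_i$ and thus planar, and every edge lies
  in at least one of the three sets. Furthermore, $L_1\cap L_2=X$,
  $L_2\cap L_3=Y$ and $L_1\cap L_3=\emptyset$.

  Choose a plane drawing of $L_2$. By Lemma~\ref{lem:linear-forest}, its
  restriction to $X$ extends to a plane drawing of $L_1$, and its
  restriction to $Y$ extends to a plane drawing of $L_3$. The three
  drawings agree on all vertices and on all edges they share, so together
  they form a drawing of $G_1\cup G_2\cup G_3$. We have
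  \[
    E_1\subseteq L_1\cup L_3,\qquad
    E_2\subseteq L_2\cup L_1,\qquad
    E_3\subseteq L_3\cup L_2.
  \]
  As each $L_i$ is crossing-free, each $G_i$ is drawn biplane.
\end{proof}

\section{Few Crossings per Edge}
\label{sec:kplanar}

The drawings constructed so far may have many crossings. In this section
we show that this is unavoidable, even for two outerplanar graphs and
even if quasiplanarity is not required. The two graphs will share a
spanning star. For such instances, Angelini et al.~\cite{adfpr} relate
\textsc{SEFE} to two-page book embeddings. Our argument is a version of
this relation that counts crossings.

We need cubic graphs with large crossing number. Bollob\'as~\cite{bollobas}
proves that there is a constant $c>0$ such that, for every sufficiently
large even $m$, some cubic graph $C$ on $m$ vertices has at least $c|S|$
edges leaving each vertex set $S$ with $|S|\le m/2$. Let $b(C)$ be the
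minimum number of edges between the parts of a partition of $V(C)$ into
two sets of size at least $m/3$. Then $b(C)\ge cm/3$. Pach, Shahrokhi and
Szegedy~\cite{pss} show that every graph $C$ satisfies
\[
  b(C)^2\le 1.58^2\Bigl(16\crn(C)+\sum_{v\in V(C)}\deg(v)^2\Bigr),
\]
where $\crn(C)$ is the crossing number. Hence the above cubic graphs have
crossing number $\Omega(m^2)$.

Given a cubic graph $C$, partition its edges into two linear forests
$L_1$ and $L_2$~\cite{aeh}. For $i=1,2$, let $G_i$ consist of $L_i$ and
a new vertex $h$ that is adjacent to all vertices of $C$. The vertex $h$
and its edges are the same in both graphs. Each $G_i$ is a subgraph of a
fan and thus outerplanar.

\begin{lemma}
  \label{lem:crossings}
  In a simultaneous drawing of $G_1$ and $G_2$, let $c_i$ be the number
  of crossing pairs of edges of $G_i$. Then $c_1+c_2\ge\crn(C)/4$.
\end{lemma}
\begin{proof}
  The order of the edges around $h$ defines a cyclic order of $V(C)$,
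  which is the same for both graphs. Let $I_i$ be the number of pairs of
  edges of $L_i$ whose four endpoints are distinct and alternate in this
  order. Place the vertices of $C$ on a circle in this order, and draw
  $L_1$ inside and $L_2$ outside the circle. This can be done such that
  only alternating pairs of edges on the same side cross, each of them
  once. Thus $I_1+I_2\ge\crn(C)$.

  Now let $uv$ and $u'v'$ be an alternating pair of edges of $L_i$. In
  the simultaneous drawing, the triangles $huv$ and $hu'v'$ are closed
  curves that cross each other at $h$ and share no other vertex. Two
  closed curves in general position on the sphere cross each other an
  even number of times, regardless of their self-crossings. Hence an edge
  of the first triangle crosses an edge of the second. We charge the
  alternating pair to this crossing pair of edges of $G_i$.

  Since $L_i$ has maximum degree at most~2, each edge of $G_i$ lies in at
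  most two triangles of the form $huv$ with $uv\in L_i$. Each crossing
  pair is therefore charged at most four times, and $c_i\ge I_i/4$.
\end{proof}

\begin{theorem}
  \label{thm:kplanar}
  Let $k(n)$ be the smallest integer $k$ such that any two planar graphs
  on the same $n$ vertices admit a $k$-planar \textsc{SEFE}. Then
  $k(n)=\Theta(n)$. The lower bound already holds for two outerplanar
  graphs.
\end{theorem}
\begin{proof}
  For the upper bound, place the vertices in general position in the
  plane and draw all edges as straight-line segments. Each graph has
  fewer than $3n$ edges, and any two of them cross at most once.

  For the lower bound, let $m\in\{n-1,n-2\}$ be even. Construct $G_1$ and
  $G_2$ from a cubic graph on $m$ vertices with crossing number
  $\Omega(m^2)$, adding an isolated vertex if $m=n-2$. By
  Lemma~\ref{lem:crossings}, in every simultaneous drawing one of the two
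  graphs has $\Omega(n^2)$ crossing pairs of edges. This graph has fewer
  than $2n$ edges, so one of them crosses $\Omega(n)$ other edges of the
  same graph.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We answered three questions of Angelini et al.~\cite{quasefe}. Four paths
and three outerplanar graphs always admit a \textsc{QuaSEFE}, and both
statements remain true for considerably larger graph classes. In
contrast, two outerplanar graphs need not admit a $k$-planar
\textsc{SEFE} for any sublinear~$k$.

Their other questions are not resolved here. These concern two 1-planar
graphs, a quasiplanar graph and a matching, simple drawings, and the
complexity of the decision problems. We also do not know whether five
paths or three arbitrary planar graphs always admit a \textsc{QuaSEFE}.
By Theorem~\ref{thm:subcubic}, a counterexample with three planar graphs
would need a vertex with at least four edges that belong to all three
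graphs.

\end{document}
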